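# Shokurov's index conjecture for quotient singularities by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and Shibata proved that the Gorenstein index of a quotient singularity is bounded in terms of its dimension and its minimal log discrepancy. We give a short, direct proof with an explicit bound. It uses Dirichlet's pigeonhole lemma twice, together with the continuity of eigenvalues. It needs neither Jordan's theorem nor the toric case of the conjecture.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. An $n$-dimensional variety $X$ over $k$ has a *quotient singularity* at a closed point $p$ if $\widehat{\mathcal O}_{X,p}\simeq k[[u_1,\dots,u_n]]^G$ for a finite group $G\subset \mathrm{GL}_n(k)$. The *index* of $X$ at $p$ is the least $r\ge 1$ such that $rK_X$ is Cartier at $p$. A prime divisor $E$ on a normal birational model $Y\to X$ has *log discrepancy* $a_E(X)=1+\operatorname{ord}_E K_{Y/X}$. The *minimal log discrepancy* $\operatorname{mld}_p(X)$ is the infimum of $a_E(X)$ over all $E$ with centre $p$.

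Shokurov conjectured that the index of a $\mathbb Q$-Gorenstein singularity is bounded in terms of $n$ and $\operatorname{mld}_p(X)$. We prove the following.

**Theorem 1.** *Let $X$ be an $n$-dimensional variety with a quotient singularity at a closed point $p$, and let $q$ be the denominator of the rational number $\operatorname{mld}_p(X)$. Then the index of $X$ at $p$ is at most*
$$(2nq)^{(n+1)^n}.$$

### Previous results

Ambro [A1] (see also [A2, §5.4]) proved the conjecture for toric singularities, and hence for abelian $G$. He used Hensley's theorem on lattice polytopes [H] and Minkowski's convex body theorem. Moraga [M] used the Jordan property to treat quotient singularities whose minimal log discrepancy is sufficiently small in terms of $n$.

Nakamura and Shibata [NS1, Theorem 1.2] proved the conjecture for all quotient singularities, without stating a bound. Theirs is the only previous proof that I know. They have since shown that the conjecture fails for certain non-klt singularities [NS3].

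The proof in [NS1] first expresses the minimal log discrepancy in terms of eigenvalues, using the arc-space results of [NS2]. It then takes an abelian normal subgroup of bounded index from Jordan's theorem, constructs a second abelian subgroup, and applies Ambro's theorem to each.

### What is new

The contribution of this note is a proof with no reduction to abelian groups, together with the explicit bound that it gives. The minimal log discrepancy is the least sum of the eigenvalue angles, taken in $(0,1]$, of an element $g\in G$. We argue in two steps.

1. A minimizing element $g$ can be chosen with no very small angle. Otherwise a power of $g$ is a minimizer with a larger smallest angle.
2. If $h\in G$ is close to the identity, multiplying this $g$ by $h$ and by $h^{-1}$ moves the angle sum by opposite amounts. Minimality forces $\det h=1$.

Every unitary matrix has a power, with bounded exponent, that is close to the identity. So the group $\det G$ has bounded order, and this bounds the index.

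The key point is that the second step does not require $g$ and $h$ to commute. The individual eigenvalues of $gh$ are hard to control, but the change in the angle sum is read off from the determinant.

Section 2 carries out both steps from scratch. It uses none of the theorems of Jordan, Ambro, Hensley or Minkowski. Section 3 proves the known translation between geometry and eigenvalues from textbook ramification theory. No result of [NS1] or [NS2] is used.

Two of the ideas are borrowed. The first step adapts the method of moving an interior lattice point of a simplex by simultaneous approximation, found in Hensley [H], Lagarias–Ziegler [LZ] and Pikhurko [P]; compare also Borisov's use of multiples [B]. Section 3 follows the classical inertia-group argument for the Reid–Tai criterion, as in Ito–Reid [IR].

## 2. Determinants in a finite unitary group

Write $\mathbf e(t)=\exp(2\pi i t)$, and write $\Sigma x=x_1+\dots+x_n$ for $x\in\mathbb R^n$. A *weight* of a matrix $g\in U(n)$ is a vector $x\in\mathbb R_{>0}^n$ such that $\mathbf e(x_1),\dots,\mathbf e(x_n)$ are the eigenvalues of $g$, counted with multiplicity. In that case $\det g=\mathbf e(\Sigma x)$.

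For a finite group $G\subset U(n)$, put
$$a(G)=\min\{\Sigma x : x \text{ is a weight of an element of } G\}.$$
Call the weights attaining this minimum *minimal*. Subtracting $1$ from a coordinate greater than $1$ gives another weight, and only finitely many weights lie in $(0,1]^n$. So the minimum exists and is a positive rational number, and the minimal weights form a finite subset of $(0,1]^n$.

**Dirichlet's lemma.** *For $x\in\mathbb R^n$ and an integer $Q\ge1$, there are an integer $m$ and a vector $z\in\mathbb R^n$ with*
$$1\le m\le Q^n,\qquad z\equiv mx \pmod{\mathbb Z^n},\qquad |z_i|<1/Q\ \text{ for all } i.$$

Indeed, divide $[0,1)^n$ into $Q^n$ half-open cubes of side $1/Q$. Two of the points $0,x,\dots,Q^nx$, reduced modulo $\mathbb Z^n$, lie in the same cube. Take their difference.

**Theorem 2.** *Let $n\ge2$, let $G\subset U(n)$ be a finite group, and let $q$ be the denominator of $a=a(G)$. Then the cyclic group $\det G$ has order at most $(2nq)^{(n+1)^n}$.*

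*Proof.* Among the minimal weights, choose $x$ whose smallest coordinate $\mu$ is as large as possible. Let $g\in G$ have weight $x$.

Put $Q_j=(2nq)^{(n+1)^j}$ and consider the $n$ disjoint intervals
$$[\,2/Q_{j+1},\ 2/Q_j),\qquad 0\le j\le n-1.$$
The largest coordinate of $x$ is at least $a/n\ge 1/(nq)=2/Q_0$, so it lies in none of them. Hence one of these intervals contains no coordinate of $x$. Let $Q=Q_j$ correspond to that interval. Then $Q\ge 2nq\ge4$, and every coordinate is either
$$\textit{large: }\ x_i\ge 2/Q,\qquad\text{or}\qquad\textit{small: }\ x_i<2/Q^{n+1}.$$

**Step 1: every coordinate is large.** Suppose that $\mu$ is small. Apply Dirichlet's lemma to $x$ and $Q$ to obtain $m$ and $z$. Since $\Sigma z\equiv ma\pmod{\mathbb Z}$, the number $q\,\Sigma z$ is an integer. Its absolute value is less than $qn/Q<1$, so $\Sigma z=0$.

- If $x_i$ is large, then $x_i+z_i>1/Q>\mu$.
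- If $x_i$ is small, then $0<mx_i<2/Q$, so the integer $mx_i-z_i$ has absolute value less than $3/Q<1$. Thus $z_i=mx_i>0$, and $x_i+z_i>\mu$.

Since $x+z\equiv(m+1)x\pmod{\mathbb Z^n}$, the vector $x+z$ is a weight of $g^{m+1}$. It has sum $a$, and all its coordinates exceed $\mu$. This contradicts the choice of $x$. Therefore
$$2/Q\le x_i\le 1\quad\text{for all } i. \tag{1}$$

**Step 2: $|\det G|\le Q^n$.** Choose $h\in G$ such that $\det h$ generates $\det G$. Diagonalize $h$ in an orthonormal basis and apply Dirichlet's lemma to one of its weights. This gives a new integer $m$, with $1\le m\le Q^n$, such that
$$h^m=\exp(2\pi iT),$$
where $T$ is Hermitian with all eigenvalues in $(-1/Q,1/Q)$. Consider the path of unitary matrices
$$g_s=g\exp(2\pi i sT),\qquad -1\le s\le1.$$
Its endpoints $gh^{-m}$ and $gh^m$ belong to $G$.

Put $\lambda=\mathbf e(1/Q)$ and $\delta=|\lambda-1|$. By (1), $x_i-1/Q\in[1/Q,\,1-1/Q]$, so each eigenvalue of $g$ is at distance at least $\delta$ from $\lambda$. For every unit vector $v$, the spectral theorem gives
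$$\|gv-\lambda v\|\ge\delta,\qquad \|g_sv-gv\|=\|\exp(2\pi isT)v-v\|<\delta .$$
Hence $\lambda$ is not an eigenvalue of any $g_s$.

It follows that $g_s$ has a weight with all coordinates in the open interval $(1/Q,\,1+1/Q)$, and this weight is unique up to order. Let $f(s)$ be the sum of its coordinates. The function $f$ is continuous, because the multiset of eigenvalues varies continuously and $\mathbf e$ maps this interval homeomorphically onto the unit circle minus $\lambda$. By (1), $f(0)=a$. Moreover,
$$\mathbf e(f(s))=\det g_s=\mathbf e(a+s\operatorname{tr}T).$$
A continuous integer-valued function on $[-1,1]$ is constant, so
$$f(s)=a+s\operatorname{tr}T.$$
Since $g_{\pm1}\in G$, the definition of $a$ gives $f(1)\ge a$ and $f(-1)\ge a$. Hence $\operatorname{tr}T=0$, and so $(\det h)^m=1$. We conclude that
$$|\det G|\le m\le Q^n\le Q_{n-1}^{\,n+1}=(2nq)^{(n+1)^n}.\qquad\blacksquare$$

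## 3. From groups to singularities

Let $n\ge2$, and let $G\subset U(n)$ be a finite group with no pseudo-reflections, that is, no element whose fixed space is a hyperplane. Put $V=\mathbb C^n$ and $X=V/G$, and let $p$ be the image of the origin. The quotient map is étale in codimension one, and the origin is the only point above $p$.

We use three standard facts.

**(F1) Riemann–Hurwitz** [KM, proof of Proposition 5.20]. Let $F$ be a prime divisor over $V$ with centre $0$. Then $\operatorname{ord}_F$ restricts on $\mathbb C(X)$ to $d\cdot\operatorname{ord}_E$, where $d\ge1$ is an integer and $E$ is a prime divisor over $X$ with centre $p$. Every such $E$ arises in this way, and $a_E(X)=a_F(V)/d$.

**(F2) Inertia in characteristic zero** [S, Ch. I §7 and Ch. IV §2]. Let $I_F\subset G$ consist of the elements that preserve $\operatorname{ord}_F$ and act trivially on its residue field. If $t$ is a uniformizer at $F$, then $g\mapsto (g^*t/t)|_F$ is an isomorphism from $I_F$ onto the group of $d$-th roots of unity.

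**(F3) Log discrepancies on affine space.** For any linear coordinates $u_1,\dots,u_n$ on $V$, we have $a_F(V)\ge\sum_i\operatorname{ord}_Fu_i$. This holds because $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$ has at most a simple pole along $F$. Equality holds for the exceptional divisor of a weighted blow-up in these coordinates.

The following statement is known; see [NS1, §2]. We include a direct proof.

**Proposition 3.** *The index of $X$ at $p$ divides $|\det G|$, and $\operatorname{mld}_p(X)=a(G)$.*

*Proof.* Let $r=|\det G|$. The form $(du_1\wedge\dots\wedge du_n)^{\otimes r}$ is $G$-invariant, so it descends to a rational $r$-canonical form on $X$. That form has no zeros or poles in codimension one, since the quotient map is étale there. Thus $rK_X\sim0$.

*Proof that $\operatorname{mld}_p(X)\ge a(G)$.* Given $E$ with centre $p$, take $F$ and $d$ as in (F1). By (F2), there is $g\in I_F$ with $(g^*t/t)|_F=\mathbf e(1/d)$. Choose linear coordinates with $g^*u_i=\lambda_iu_i$, and put $w_i=\operatorname{ord}_Fu_i>0$.

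The map $g^*$ multiplies the nonzero residue of $u_i/t^{w_i}$ by $\lambda_i\,\mathbf e(-w_i/d)$. It also fixes this residue, so $\lambda_i=\mathbf e(w_i/d)$. Thus $w/d$ is a weight of $g$. By (F1) and (F3),
$$a_E(X)=\frac{a_F(V)}d\ge\frac{\Sigma w}d\ge a(G).$$

*Proof that $\operatorname{mld}_p(X)\le a(G)$.* Let $x$ be a minimal weight, belonging to $g\in G$, and choose linear coordinates with $g^*u_i=\mathbf e(x_i)u_i$. The vector $x$ is rational, so $x=cw$ with $c>0$ and $w\in\mathbb Z_{>0}^n$ primitive. Let $F$ be the exceptional divisor of the blow-up with weights $w$, and take $E$ and $d$ as in (F1).

The map $g^*$ multiplies each $w$-homogeneous polynomial of degree $\ell$ by $\mathbf e(c\ell)$, so it preserves $\operatorname{ord}_F$. The residue field of $F$ consists of ratios of $w$-homogeneous polynomials of equal degree, so $g\in I_F$. By (F2), $g^d=1$, which means that $dcw\in\mathbb Z^n$. As $w$ is primitive, $dc$ is a positive integer. By (F1) and (F3),
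$$a_E(X)=\frac{\Sigma w}{d}\le c\,\Sigma w=a(G).\qquad\blacksquare$$

**Proof of Theorem 1.** If $n=1$, then $X$ is smooth at $p$. For $n\ge 2$ we make the usual reductions.

The index and the minimal log discrepancy are unchanged by passing to an étale neighbourhood, and by extending the algebraically closed ground field. Two pointed varieties whose completed local rings are isomorphic $k$-algebras have a common étale neighbourhood [Ar, Corollary 2.6].¹ So we may assume that $X=\mathbb A^n_k/G$ and that $p$ is the image of the origin.

Every finite subgroup of $\mathrm{GL}_n(k)$ is conjugate to a subgroup of $\mathrm{GL}_n(\overline{\mathbb Q})$, so we may assume that $k=\mathbb C$. By the Chevalley–Shephard–Todd theorem, $X$ is also the quotient by a finite linear group with no pseudo-reflections [K, 3.18]. After averaging a Hermitian form, we may take this group to be unitary.

Proposition 3 and Theorem 2 now give the bound. $\blacksquare$

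¹ Nothing changes if the isomorphism in the definition of a quotient singularity is only a ring isomorphism. The image $k'$ of $k$ is then a coefficient field of $k[[u]]$ fixed by $G$. A basis $u'$ of a $G$-stable $k'$-linear complement to $\mathfrak m^2$ in the maximal ideal $\mathfrak m$ identifies $k[[u]]$ with $k'[[u']]$, with $G$ acting linearly.

## 4. The size of the bound

The bound in Theorem 1 is not optimized, but any valid bound must grow at least doubly exponentially in $n$. This follows from the familiar Sylvester-sequence construction (compare [LZ]).

Fix $q,\ell\ge1$. Put $b_1=2q$ and $b_{i+1}=b_i(b_i+1)$. Let $s_i=b_i+1$ for $i<\ell$, and let $s_\ell=b_\ell$. Since $1/b_i=1/(b_i+1)+1/b_{i+1}$, we have $\sum_i 1/s_i=1/(2q)$.

Let $X$ be the product of the surface singularities of types $\frac1{s_i}(1,1)$, for $1\le i\le\ell$. It is a quotient singularity of dimension $n=2\ell$. By Proposition 3, its minimal log discrepancy at the origin is $\sum_i2/s_i=1/q$. Its index is at least that of the last factor, which is
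$$\frac{b_\ell}{2}\ \ge\ \frac12\,(2q)^{2^{n/2-1}}.$$

In particular, the bound of the form $c_nq^n$ stated in the arXiv version of [A1] cannot hold in all dimensions. This does not affect the qualitative toric statement, which is all that [NS1] uses.
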